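# Off-Site Trions at Arbitrarily Weak Attraction in Three-Color Fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

Three fermions of different colors with an $SU(3)$-symmetric on-site attraction $U<0$ can bind into an on-site trion and, at strong coupling, into an off-site trion. We prove that the off-site trion has no coupling threshold, either on the chain or on the square lattice. It follows that the ground state is a trion for every $U<0$, even when strong three-body losses forbid triple occupancy. In $D=1$ we solve the bound-state problem exactly, although the model is not integrable. For every $U$, every three-body repulsion $V$ and every quasimomentum, the trion energies obey one explicit equation containing an elliptic integral. At zero quasimomentum there are exactly two color-singlet trions below the continuum for $V<2(\sqrt{U^2+16t^2}-4t)$, and exactly one otherwise. At weak coupling and $V=0$ the upper one is bound by $U^6/(13824\,t^5)$, which rules out the threshold $|U|\approx4t$ reported earlier.

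## I. INTRODUCTION

In one and two dimensions any attraction binds a pair. The three-body problem is more delicate, because a trion must lie below the continuum of a dimer and a free atom. In an optical lattice, fast three-body losses add a hard-core constraint on triply occupied sites [1]. This removes the configuration that gains the most energy.

Pohlmann, Privitera, Titvinidze and Hofstetter [2] diagonalized this problem on finite lattices. Besides the on-site trion they identified an off-site trion, in which an atom is bound next to a dimer. With the constraint, they found this state to be the ground state in $D=1$, and at strong coupling in $D=2$. Their data could not decide whether weak attraction binds three particles in $D=2$.

Without the constraint, that question has since been answered for the lowest state. Color singlets are equivalent to three bosons, which have at least one bound state for every attraction and quasimomentum in $D=1,2$ [3]. Much less is known about the second state. On the square lattice it has been established for sufficiently large $|U|$ [4,5], and it is known numerically in the planar continuum [6]. On the chain, Valiente, Petrosyan and Saenz [7] explained it by atom–dimer exchange and concluded numerically that it unbinds at $|U|\approx4t$. Exact trimer energies with a three-body force are available in the one-dimensional continuum [8].

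In this paper we treat the infinite lattice at all couplings and obtain three results.

1. In $D=1,2$, for every $U<0$, there are at least two trions at zero quasimomentum when $V=0$. The ground state is a trion for every $V\in[0,\infty]$. In $D=1$ both existence statements hold at every quasimomentum.
2. In $D=1$ the trion energies and wavefunctions are given in closed form, by Eqs. (12) and (14).
3. In $D=1$ at zero quasimomentum, the number of singlet trions is known for all $U$ and $V$, Eq. (19). The threshold of Ref. [7] does not exist.

Our tools include the lattice three-body integral equation [9] and the observation of Choy and Haldane [10] that the Bethe ansatz for this model fails at triply occupied sites. Contour superpositions of Bethe waves go back to Yudson [11]. Solving quarter-plane difference equations on an elliptic curve is a standard method for random walks [12].

Section II defines the model and a criterion for counting trions. Sections III and IV treat the chain and the square lattice, and Section V concludes.

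## II. MODEL AND METHOD

We set $t=1$ and $u=-U>0$. With one fermion of each color, the Hamiltonian of Ref. [2] acts on $\psi(x_1,x_2,x_3)$ as

$$H=H_0-u\sum_{i<j}\delta_{x_ix_j}+V\delta_o .\tag{1}$$

Here $H_0$ is nearest-neighbor hopping with dispersion $\varepsilon(p)=-2\sum_{\alpha=1}^D\cos p_\alpha$, and $\delta_o$ is the indicator of $x_1=x_2=x_3$. The constraint $V=\infty$ deletes this configuration.

We fix the total quasimomentum $K$ and consider symmetric $\psi$, which are the color singlets. The lowest energy of the whole problem occurs among the $K=0$ singlets. Indeed, the hopping amplitudes are negative, so replacing $\psi$ by the root mean square of $|\psi|$ over permutations cannot raise the energy.

We use the following known facts for $D=1,2$ [3]. A pair of momentum $Q$ has one bound state, of energy $E_d(Q)$. The essential spectrum of three particles begins at

$$E_{\rm th}(K)=\min_k\,[\varepsilon(k)+E_d(K-k)],\tag{2}$$

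strictly below the spectrum of $H_0$ at the same $K$. The three-body term has rank one and does not move this edge.

By a *trion* we mean a singlet eigenstate below $E_{\rm th}(K)$. Such a state decays exponentially in the relative coordinates, by the Combes–Thomas estimate. Let $N_V(K)$ be the number of trions. The min–max principle shows that $N_V$ is nonincreasing in $V$. Since the constraint is a single linear condition,

$$N_0(K)-1\le N_\infty(K)\le N_V(K)\le N_0(K).\tag{3}$$

We call the second level at $V=0$ the off-site trion, after its form at strong coupling.

**Counting criterion.** Momentum integrals are normalized averages over the Brillouin zone. Define

$$G(p,q)=\frac1{\varepsilon(p)+\varepsilon(q)+\varepsilon(K-p-q)-E_{\rm th}},\qquad \Delta(p)=\frac1u-\int_qG(p,q).$$

For $0\le V<3u$, the number $N_V(K)$ equals the number of negative directions of the form

$$\mathcal F[f]=\int_p\Delta|f|^2-\int_{p,q}(2G-\tau)\,\overline{f(p)}f(q),\qquad \tau=\frac{V}{u(3u-V)} .\tag{4}$$

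To see this, let $T$ restrict a singlet to $x_1=x_2$, and let $r$ be the position of the third atom relative to the pair. The interaction is $-3T^\dagger vT$, with $v(r)=u-\frac V3\delta_{r0}>0$. Both diagonal blocks of

$$\begin{pmatrix}H_0-E_{\rm th}&\sqrt3\,T^\dagger\\ \sqrt3\,T&v^{-1}\end{pmatrix}$$

are strictly positive. Its two Schur complements therefore have equally many negative directions. They are $H-E_{\rm th}$ and $\mathcal F$.

If $k$ is a minimizer in Eq. (2), the two-body eigenvalue equation gives $0\le\Delta(p)\le C|p-k|^2$. Take $f_n\propto(|p-k|^2+1/n)^{-1}$ with $\int f_n=1$. For $D\le2$ the normalizing integral diverges. Thus $f_n$ tends to the point mass $\delta_k$, and $\int\Delta f_n^2\to0$. We may therefore use $\delta_k$, together with continuous functions, as a trial function in Eq. (4), with the rule $\Delta\,\delta_k=0$.

**A kernel bound at $K=0$.** Here $k=0$ and $E_{\rm th}=-6D-B$, where $B$ is the dimer binding energy. Put

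$$e_p=\varepsilon(p)+2D,\quad x=\frac{2e_p}B,\quad a=\frac1{1+x},\quad b=1-a,\quad\theta=\frac B{8D},\quad\beta=1+\theta .$$

Primes denote the same functions of $q$. We have $0\le\theta x\le1$, $\beta b\le1$, $BG(p,0)=a$ and $\int a=B/u$.

Averaging $q$ over the lattice point group turns $e_{p+q}$ into $e_p+e_q-e_pe_q/(2D)$. By convexity of $1/s$, the corresponding average $\bar G$ of $G$ obeys

$$B\bar G\ \ge\ \frac1d=\frac{aa'}{1-\beta bb'},\qquad d=1+x+x'-\theta xx'\le\frac\beta\theta .\tag{5}$$

The last inequality follows from $\theta d=\beta-(1-\theta x)(1-\theta x')$.

## III. RESULTS: ONE-DIMENSIONAL LATTICE

On the chain $E_d(Q)=-\sqrt{u^2+16\cos^2(Q/2)}$. For $E\le E_{\rm th}$ we write $W=-E$ and $M=W+2\cos K$. Taking $k=0$ in Eq. (2) gives $W\ge u+2$, and hence $M\ge u$.

**Plane waves.** In the sector $x_1\le x_2\le x_3$ let $m=x_2-x_1$ and $n=x_3-x_2$. Consider the waves

$$Z=z_1^{x_1}z_2^{x_2}z_3^{x_3}=e^{iKx_2}z_1^{-m}z_3^{\,n},$$

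extended symmetrically to all configurations. Set $w_j=z_j+1/z_j$, $y_j=z_j-1/z_j$ and $y_{ij}=y_i-y_j$. The waves with given $K$ and $E$ form the complex curve

$$\mathcal C:\quad z_1z_2z_3=e^{iK},\qquad w_1+w_2+w_3=W.\tag{6}$$

On this curve

$$\frac{(H-E)Z}{Z}=\begin{cases}0,&m,n\ge1,\\ y_{12}-u,&m=0,\ n\ge1,\\ y_{23}-u,&n=0,\ m\ge1,\\ W-3z_3-3/z_1-3u+V,&m=n=0.\end{cases}\tag{7}$$

Expanding the product shows that $M=e^{-iK}\prod_{i<j}(1+z_iz_j)$ on $\mathcal C$. Hence $s_{ij}=(z_iz_j-1)/(z_iz_j+1)$ is finite, and

$$w_i-w_j=y_{ij}s_{ij},\qquad s_{12}-s_{23}=2y_{13}/M .$$

The first relation gives $W-3z_3-3/z_1=\frac12(3y_{13}-y_{12}s_{12}+y_{23}s_{23})$. With the second, the last line of Eq. (7) becomes

$$(y_{12}-u)h_{12}+(y_{23}-u)h_{23}+V-V_*(E),\tag{8}$$

where $h_{12}=\frac{3-s_{12}}2-\frac uM$, $h_{23}=\frac{3+s_{23}}2-\frac uM$, and

$$V_*(E)=\frac{2u^2}{2\cos K-E}.\tag{9}$$

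Each $h_{ij}$ is symmetric in $z_i,z_j$.

Now take the Bethe function

$$\psi_B=\sum_{\text{permutations of }z}\ \prod_{i<j}\Big(1+\frac u{y_{ij}}\Big)Z .\tag{10}$$

After multiplication by $y_{12}-u$, its coefficient is odd under $z_1\leftrightarrow z_2$, and likewise for the pair $2,3$. Therefore $\psi_B$ solves $H\psi_B=E\psi_B$ everywhere when $V=V_*(E)$. Also $\psi_B(0)=6$, because the antisymmetric sum of $\prod(y_{ij}+u)$ is $6\prod y_{ij}$.

The failure of the Bethe ansatz thus depends on the momenta only through $E$ and $K$. This makes an exact solution possible.

**The trion equation.** For $E<E_{\rm th}$ define

$$R(p)=\sqrt{(W-2\cos p)^2-16\cos^2\tfrac{K-p}2},\qquad S(p)=(W-2\cos p)\tan\tfrac{K-p}2-4\sin p .$$

Equation (2) implies $R>u$. Let

$$g(E)=\int_p\frac{R^2+S^2}{(R-u)\,[(R-2u)^2+S^2]}+2\,{\rm Re}\sum\frac{u\,y_{13}}{(y_{23}-u)(w_1y_{23}+w_2y_{13})}.\tag{11}$$

The sum runs over the points of $\mathcal C$ with $y_{12}=u$ and $|z_2|,|z_3|<1$. There are at most two such points. Indeed, $y_{12}^2=R(p)^2$ for $z_3=e^{ip}$, so $y_{12}^2=u^2$ is a quartic in $z_3$ whose roots are paired by reflection in the unit circle. At a multiple root, the summand means $-{\rm Res}\,A\Omega$, in the notation of Eq. (13).

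Call $E$ *exceptional* if two of $y_{12},y_{23},y_{13}$ equal $u$ at one point of $\mathcal C$. Our result is that every nonexceptional solution $E<E_{\rm th}$ of

$$\boxed{\ \Big(\frac{2u^2}{2\cos K-E}-V\Big)\,g(E)=1\ }\tag{12}$$

is a trion energy. Conversely, every trion with $\psi(0)\neq0$ and nonexceptional energy solves Eq. (12).

Only finitely many energies are exceptional. At an exceptional point the $y_j$ differ by fixed constants. Then $z_1z_2z_3$ is an algebraic function of $y_1$ that behaves as an odd power at infinity on every branch, so it equals $e^{iK}$ finitely often.

**Derivation of Eq. (12).** On $\mathcal C$ put

$$A=\prod_{i<j}\frac{y_{ij}}{y_{ij}-u},\qquad \Omega=\frac{dz_2}{z_2y_{13}}=-\frac{dz_3}{z_3y_{12}}=-\frac{dz_1}{z_1y_{23}} .\tag{13}$$

The three $y_{ij}$ cannot all vanish, since that would give $z_1=z_2=z_3$ and place $E$ in the spectrum of $H_0$. Thus $\mathcal C$ is smooth and $\Omega$ is holomorphic.

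Let $\gamma$ be the loop $z_2=e^{ip}$, $|z_1|>1>|z_3|$, oriented by increasing $p$. Along it,

$$y_{13}=R,\qquad 2y_{12}=R+iS,\qquad 2y_{23}=R-iS .$$

The loop closes through the point at infinity $P=(\infty,-e^{iK},0)$. There $z_2$ is a local coordinate, $y_{13}=M$ and $A=M/(M-u)$. For nonexceptional $E$, the function $A$ has no pole on $\gamma$.

The loop separates the regions $\Lambda_+=\{|z_1|,|z_2|>1\}$ and $\Lambda_-=\{|z_2|,|z_3|<1\}$. Let $\gamma_\pm$ be $\gamma$ displaced slightly into $\Lambda_\pm$. Define

$$L_\pm[h]=\oint_{\gamma_\pm}\frac{hA\Omega}{2\pi i}+\sum_{\Lambda_+,\ y_{23}=u}{\rm Res}\,hA\Omega-\sum_{\Lambda_-,\ y_{12}=u}{\rm Res}\,hA\Omega,\qquad\Psi=L_\pm[Z].\tag{14}$$

Both signs give the same $\Psi$, because $Z$ is regular at $P$. The function $\Psi$ decays exponentially, because $|z_1|>1>|z_3|$ uniformly on $\gamma$ and at the poles.

Suppose $h$ is holomorphic on $\mathcal C$ and symmetric in $z_1,z_2$. Then

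$$(y_{12}-u)hA\Omega=-\frac{h\,y_{13}y_{23}}{(y_{13}-u)(y_{23}-u)}\frac{dz_3}{z_3}$$

is invariant under $z_1\leftrightarrow z_2$. It has no pole at $y_{12}=u$. Its poles in $\Lambda_+$ lie at $y_{23}=u$ and at the mirror images of those points.

The boundary of $\Lambda_+$ consists of $\gamma$ and its mirror image, and the only points at infinity in its closure are $P$ and its mirror image. The residue theorem in $\Lambda_+$ therefore makes the first two terms of $L_+[(y_{12}-u)h]$ cancel. The same argument applies in $\Lambda_-$ to any $\tilde h$ symmetric in $z_2,z_3$. Hence

$$L_+[(y_{12}-u)h]=0,\qquad L_-[(y_{23}-u)\tilde h]=0 .\tag{15}$$

By Eq. (7), $(H-E)\Psi$ vanishes away from $m=n=0$. At that point we apply $L_+$ to Eq. (8). The first term gives zero. By Eq. (15), the second gives $(L_+-L_-)[(y_{23}-u)h_{23}]$, which is the residue at $P$. Near $P$,

$$y_{23}\simeq-\frac M{1+z_2e^{-iK}},\qquad Ah_{23}\to1,\qquad\Omega\simeq\frac{dz_2}{Mz_2},$$

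so this residue is $1$. We obtain

$$(H-E)\Psi=\big[1+(V-V_*)\Psi(0)\big]\,\delta_o .\tag{16}$$

It remains to check that $\Psi(0)=g$. The loop gives the integral in Eq. (11). The map $z_j\mapsto1/\bar z_{4-j}$ shows that the two residue contributions in Eq. (14) are complex conjugates. They give the sum in Eq. (11), since $z_3\,dy_{12}/dz_3=(w_1y_{23}+w_2y_{13})/y_{12}$.

If Eq. (12) holds, $\Psi$ is a nonzero eigenfunction by Eq. (16). Conversely, the scalar product of Eq. (16) with an eigenfunction having $\psi(0)\ne0$ gives Eq. (12).

### A. Lossless regime, $V=0$

We show that $N_0(K)\ge2$ for all $u>0$ and all $K$. By reflection we may take $0\le K\le\pi$.

Both dispersions in Eq. (2) increase with the modulus of the momentum, so there is a minimizer with $k\ge0$ and $Q=K-k\ge0$. Stationarity gives $\sin k=2\sin Q/|E_d(Q)|\le\sin(Q/2)$. Since $k\le\pi-Q$, either $k\le Q/2$ or $(k,Q)=(\pi,0)$. The latter violates $W\ge u+2$. Thus $c=\cos k\ge\frac12$.

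Assume first that $Q<\pi$, and set $V_c=V_*(E_{\rm th})$, so that $0<V_c\le2u$. At $V=V_c$ we have $\tau=2/(3M-2u)$, and

$$\begin{aligned}\frac2\tau-\frac1{G(k,k)}&=2\,[\,W-u+2c+3\cos K+\cos(K-2k)\,]\\&\ge2\,[\,2+2c-|3+e^{-2ik}|\,]=4\big[1+c-\sqrt{1+3c^2}\big].\end{aligned}$$

This is positive for $c<1$. For $c=1$ we have $K=Q<\pi$, and the first line is at least $8(1+\cos K)>0$. Hence $\mathcal F[\delta_k]=\tau-2G(k,k)<0$. There is therefore a finitely supported singlet $\chi$ with $\langle\chi,(H-E_{\rm th})\chi\rangle=-1$ at $V=V_c$.

A second trial state comes from Eq. (10) with

$$z_{1,2}=e^{iQ/2\pm\kappa},\qquad z_3=e^{ik},\qquad 4\cos(Q/2)\sinh\kappa=u .$$

Here $y_{12}=u$, while $y_{13}$ and $y_{23}$ have real parts $\pm u/2$. Only the terms in which $z_1$ precedes $z_2$ survive, so $|\psi_B|\le C(e^{-\kappa m}+e^{-\kappa n})$.

Multiply $\psi_B$ by a cutoff $\eta$ that falls linearly from $1$ to $0$ over $L\le m+n\le2L$. At $V=V_c$ the function $\psi_B$ solves the threshold equation. The expectation of $H-E_{\rm th}$ in $\eta\psi_B$ is therefore a sum over bonds of $(\eta-\eta')^2\,{\rm Re}\,\bar\psi_B\psi_B'$, which is $O(1/L)$. Its matrix element with $\chi$ vanishes for large $L$.

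For $V<V_c$, the form $H-E_{\rm th}$ on $\alpha_1\chi+\alpha_2\eta\psi_B$ thus tends to

$$-|\alpha_1|^2-(V_c-V)\,|\alpha_1\chi(0)+6\alpha_2|^2 .$$

This is negative definite, so

$$N_V(K)\ge2\qquad\text{for }0\le V<V_*(E_{\rm th}).\tag{17}$$

The remaining case is $Q=K=\pi$, where $E_{\rm th}=-u-2$. This lies below $3\varepsilon(\pi/3)=-3$, so $u>1$. At $V=0$ the on-site state then has energy $-3u<E_{\rm th}$.

For a second state, restrict $H$ to a doubly occupied site and an atom at distance $r\neq0$, as in Ref. [7]. The restriction consists of the constant $-u$, hopping $-1$ in $r$, and an exchange amplitude $+2$ between $r=\pm1$. The function ${\rm sgn}(r)\,2^{-|r|}$ has energy $-u-\frac52<E_{\rm th}$. The two trial states have opposite parity, so again $N_0\ge2$.

**Weak coupling.** Let $K=0$ and $E=E_{\rm th}-\epsilon$, with $\epsilon/u^6$ in a compact subset of $(0,\infty)$ and $u\to0$. We have exactly

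$$R^2-u^2=2(4+B)(\epsilon+e_p)+(\epsilon+e_p)^2+4e_p .$$

For $|p|\le u^2$, the integrand of Eq. (11) is $2u/(8\epsilon+12p^2)$ up to a factor $1+o(1)$. This region contributes $u/\sqrt{96\epsilon}$, which is of order $u^{-2}$. Elsewhere $|S|\ge2|p|$ keeps $(R^2+S^2)/[(R-2u)^2+S^2]$ bounded, and the contribution is $O(u^{-1})$.

Of the two roots inside the unit circle, one has $w_3\to14$ and $|z_2|>1$, so it is absent from the sum. The other has

$$\ln z_3\simeq-\sqrt{2\epsilon/3},\qquad z_2\simeq1-u/4,\qquad y_{13}\simeq-y_{23}\simeq u/2,\qquad z_3\frac{dy_{12}}{dz_3}\simeq\frac{\sqrt{96\epsilon}}u .$$

Its summand is $-u/(3\sqrt{96\epsilon})$ to leading order. Neither root, nor its reflection, has $y_{23}\in\{0,u\}$, so no energy in this range is exceptional.

Thus $g=[1+o(1)]\,u/\sqrt{864\,\epsilon}$, while $V_*\simeq u^2/4$. By continuity, Eq. (12) has a solution with

$$E_{\rm th}-E=\frac{U^6}{13824\,t^5}\,[1+o(1)],\tag{18}$$

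where $t$ has been restored. This is not the ground state: a product of three orbitals $e^{-u|x|/4}$ already lies below threshold by $u^2/16$ to leading order. By the count proved next, Eq. (18) is the off-site trion. Such rapidly vanishing binding could easily appear as a threshold in a numerical solution.

### B. Strong-loss regime, $V=\infty$

Equation (3) and the preceding subsection give $N_\infty(K)\ge1$ for every $u$ and $K$.

By Eq. (16), every nonexceptional zero of $g$ is a constrained trion energy, with wavefunction $\Psi$. Taking scalar products as before shows that these are all the nonexceptional constrained levels, except possibly states that are eigenstates for every $V$.

As a check, let $K=0$, $E=-u-\zeta-1/\zeta$ with $0<\zeta<1$, and $u\to\infty$. Then

$$g\to\frac1{1/\zeta-\zeta}\Big(1-\frac2{1+2\zeta}\Big).$$

The zero $\zeta=\frac12$ reproduces the strong-coupling binding energy $t/2$ of Refs. [2,7].

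At $K=0$ we can count the trions for every $V$. With $B=\sqrt{u^2+16}-4$,

$$\boxed{\ N_V(0)=\begin{cases}2,&0\le V<2B,\\ 1,&2B\le V\le\infty.\end{cases}\ }\tag{19}$$

At threshold $M=B+8$ and $u^2=B(B+8)$, so $V_c=2B$. By Eqs. (3) and (17), it suffices to prove $N_{2B}(0)\le1$.

Write

$$G=\int_0^\infty ds\;e^{-s(W-2\cos p-2\cos q)}\,e^{2s\cos p\cos q}\,e^{-2s\sin p\sin q}.$$

Expanding the last two factors shows that $G$ is negative semidefinite on odd functions. So $\mathcal F\ge0$ in the odd sector.

On even functions, set $\Gamma=2\bar G-\tau$ and $\sigma=B\tau/2=B/(3B+24-2u)$. Since $u\le B+8$, we have $\sigma\le B/(B+8)$, that is, $\sigma/(1-\sigma)\le\theta$. In particular $\Gamma(0,0)>0$. Equation (5) gives

$$\tilde\Gamma(p,q):=\Gamma(p,q)-\frac{\Gamma(p,0)\Gamma(0,q)}{\Gamma(0,0)}\ \ge\ \frac{2bb'}B\Big[\frac\beta d-\frac\sigma{1-\sigma}\Big]\ \ge\ 0 .$$

The threshold Bethe function is proportional to $\psi=\lambda^m+\lambda^n-3\lambda^{m+n}$, with $\lambda=e^{-\kappa}$. Its source $vT\psi=u(1-2\lambda^{|r|})+\frac{2B}3\delta_{r0}$ has Fourier transform $u\delta_0-\varphi$, where

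$$\varphi(p)=\frac{2u^2}{B+2e_p}-\frac{2B}3\ \ge\ \frac{4B}3>0 .$$

The function $\psi$ is bounded and $(H_0-E_{\rm th})^{-1}$ has a summable kernel. The Schrödinger equation therefore implies $(\Delta-\Gamma)(u\delta_0-\varphi)=0$. At $p=0$ this reads $u\Gamma(0,0)=(\Gamma\varphi)(0)$. Substituting back gives $\Delta\varphi=\tilde\Gamma\varphi$. Consequently, for every even $f$,

$$\mathcal F[f]+\frac{|(\Gamma f)(0)|^2}{\Gamma(0,0)}=\frac12\int_{p,q}\tilde\Gamma\,\varphi\varphi'\,\Big|\frac f\varphi-\frac{f'}{\varphi'}\Big|^2\ge0 .$$

So $\mathcal F$ has at most one negative direction, which proves Eq. (19).

## IV. RESULTS: TWO-DIMENSIONAL LATTICE

On the square lattice we prove that, for every $U<0$,

$$\boxed{\ N_0(0)\ge2,\qquad N_V(0)\ge1\quad\text{for all }V\in[0,\infty].\ }\tag{20}$$

The second statement follows from the first by Eq. (3), so we take $V=0$ and $K=0$.

The solution on the chain suggests two trial functions: the point mass $\delta_0$ and the dimer wavefunction $a(p)$. We have $\mathcal F[\delta_0]=-2/B$, and the mixed matrix element is $-(2/B)\int a^2$. The form is negative definite on their span if its Schur complement

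$$\tilde{\mathcal F}=\mathcal F[a]+\frac2B\Big(\int a^2\Big)^2$$

is negative.

Since $a$ is positive and invariant under the point group, Eq. (5) gives

$$\begin{aligned}B\tilde{\mathcal F}&=\int_{p,q}\big[a^2a'+2a^2a'^2-B\bar G\,(a^2+2aa')\big]\\&\le\int_{p,q}\frac{a^2a'^2}{1-\beta bb'}\Big[b\,\frac{1-\beta b'}{1-b'}-2\beta bb'\Big]\\&\le\int_{p,q}a^2a'^2\,\frac{b\,(1-2\beta b')}{1-\beta bb'} .\end{aligned}$$

The last step uses $\beta\ge1$. Because $\beta bb'\le1/\beta<1$, we may expand the denominator. In terms of the moments $m_j=\int a^2b^j$,

$$B\tilde{\mathcal F}\le\sum_{j\ge0}\beta^j\,m_{j+1}\,(m_j-2\beta m_{j+1}).\tag{21}$$

The Cauchy–Schwarz inequality gives $m_{j+1}/m_j\ge m_1/m_0$. Every term of Eq. (21) is therefore negative as soon as $2\beta m_1>m_0$.

To verify this inequality, let $c_p=\frac12(\cos p_1+\cos p_2)$ and $\xi=1+B/8$. Then

$$a=\frac{\xi-1}{\xi-c_p},\qquad b=\frac{1-c_p}{\xi-c_p},\qquad2\beta=\xi+1 .$$

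The moments $\mu_j=\int c_p^{\,j}$ are the return probabilities of the planar random walk. They vanish for odd $j$. For even $j$ they equal $4^{-j}\binom j{j/2}^2$, so that $\mu_{j+2}/\mu_j=(j+1)^2/(j+2)^2$. Expanding in $c_p/\xi$, we find

$$\begin{aligned}\frac{2\beta m_1-m_0}{(\xi-1)^2}&=\int_p\frac{1-\xi c_p}{(\xi-c_p)^3}=\sum_{j\ {\rm even}}\frac{\binom{j+2}2\mu_j-\binom{j+3}2\mu_{j+2}}{\xi^{\,j+3}}\\&=\sum_{j\ {\rm even}}\frac{j+1}{2(j+2)}\,\frac{\mu_j}{\xi^{\,j+3}}\ >\ 0 .\end{aligned}$$

This holds for every $B>0$ and proves Eq. (20). With or without the constraint, the infinite square lattice has no threshold for trion formation.

**The restriction to $D\le2$ is necessary.** On the cubic lattice the constraint removes the trionic ground state at strong coupling. The argument uses a nearest-neighbor threshold matrix of the kind studied in Refs. [4,5].

It suffices to treat $V=3u$. The Schur-complement argument of Sec. II, at $E=-18-B$, then gives $\mathcal F$ restricted to $\int f=0$. Expanding $G$ in $1/B$ yields

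$$B^2\mathcal F[f]=[1+O(B^{-1})]\int e_p|f|^2-2\sum_{|r|=1}\overline{\hat f(r)}\,\hat f(-r),$$

where $\hat f$ is the position-space function. The remainder is controlled by $(\int|f|)^2\le\int e_p^{-1}\int e_p|f|^2$, with $\int e_p^{-1}$ finite in $D=3$.

Consider the Green function of the lattice Laplacian with a Dirichlet condition at the origin. Restricted to the six neighbors of the origin, it has nonnegative entries. Each row sums to the probability of ever reaching the origin, which is Pólya's constant $\pi_3=0.3405\ldots$. Hence $\sum_{|r|=1}|\hat f(r)|^2\le\pi_3\int e_p|f|^2$.

Since $2\pi_3<1$, we have $\mathcal F\ge0$ for large $u$. No constrained state then lies below the bottom of the atom–dimer continuum.

## V. CONCLUSION

On the chain and on the square lattice, the off-site trion exists at every attraction. A three-body constraint removes at most one level, so the ground state remains a trion. This settles the constrained two-dimensional problem left open in Ref. [2] and removes the large-$|U|$ assumption from the existence result of Ref. [4].

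On the chain, the failure of the Bethe ansatz amounts to the single three-body term of Eq. (9). This gives the trion bands in closed form, the exact count (19), and the weak-coupling law (18) in place of the threshold reported in Ref. [7].

In $D=2$ our result is a lower bound on the number of trions at $K=0$; we have not shown that there are exactly two at every coupling. We have also not treated states above the atom–dimer continuum or the finite-size scaling proposed in Ref. [2].
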